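\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\D}{\Delta}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Expansion formulas for quantum theta functions from triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Yurikusa's formula in terms of perfect matchings of angles from cluster variables to all quantum theta functions of all marked surfaces. Each matching contributes one monomial, multiplied by a power of $q$ that is given in closed form. The formula covers bracelets of every weight, and also the notched arcs on closed once-punctured surfaces, which are not cluster variables. A correction is needed only for notched arcs on the once-punctured torus. We determine it, and so quantize the factor $4^n$ found by Mandel and Qin.
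\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra \cite{FZ1} is generated by its cluster variables, each of which is a Laurent polynomial in any given cluster. The cluster variables belong to a larger canonical family, the theta functions of \cite{GHKK}. Both notions have quantum versions \cite{BZ,DM}. A quantum theta function is defined through a scattering diagram that is built order by order, so its definition does not provide a closed formula.

For cluster algebras from marked surfaces \cite{FG,FST,FT}, Musiker, Schiffler and Williams \cite{MSW1} expanded the cluster variables by means of snake graphs. Yurikusa \cite[Theorem 1.5]{Y1} replaced their three formulas by one sum over perfect matchings of angles in a triangulated polygon. The aim of this paper is to show that these matchings, with a suitable statistic, compute every quantum theta function of every marked surface (Theorem \ref{main}).

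The rest of this section contains the result, an example and a comparison with earlier work. Section \ref{prelim} collects the facts that we use. In Section \ref{charts} we prove that our sums are invariant under flips. We prove Theorem \ref{main} in Section \ref{proof}, treating each kind of curve in turn.

\subsection{Our result}

Let $(S,M)$ be a marked surface in the sense of \cite{FST}, and let $T$ be an ideal triangulation with $N$ arcs. Replacing the loop $\ell$ of each self-folded triangle with radius $r$ by the notched arc $r'$ parallel to $r$, we get a tagged triangulation with exchange matrix $B_T$. Every tagged triangulation has this form after changing tags at some punctures, which only renames the curves.

Add frozen rows to $B_T$, and let $b_1,\dots,b_N\in K=\bZ^{N'}$ be the columns of the resulting matrix. Let $\Lambda$ be a rational skew-symmetric form on $K$ with $\Lambda(b_k,w)=w_k$ for all $w\in K$. For instance, such a form exists for principal coefficients. The quantum torus has basis $X^w$ ($w\in K$), with $X^wX^{w'}=q^{\Lambda(w,w')/2}X^{w+w'}$, and there is a quantum theta function $\vt_u$ for each $u\in K$. We put
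\[
 v_\ell=b_{r'},\qquad v_r=b_r-b_{r'}
\]
for each self-folded triangle, and $v_\tau=b_\tau$ for the other arcs $\tau$ of $T$. This is the substitution $\Phi$ of \cite{Y1}.

A \emph{curve} is a tagged arc or an \emph{essential loop}, that is, a simple closed curve in $S\setminus M$ that does not bound a disc with at most one puncture. Notched arcs are allowed on all punctured surfaces. A \emph{lamination} is a finite set of pairwise compatible curves with positive integer weights.

For a tagged arc $\de$, let $H\subset\pi_1(S\setminus M)$ be generated by the loops that run from a point of $\de$ to a notched end, around it and back. For a power $\g^k$ of an essential loop, let $H=\langle\g^k\rangle$. Lift $T$ to the covering associated with $H$, and lift the curve through the base point. A \emph{chart} of $\de$ or $\g^k$ is a finite union $P$ of lifted triangles, connected through their sides, that contains the lifted curve and all triangles around its notched ends. A chart of $\de$ is a disc whose interior vertices are the notched ends. A chart of $\g^k$ is an annulus without interior vertices. We write $T_\de$ and $T_\g$ for the smallest charts; for a plain arc of $T$ we take one adjacent triangle. These agree with the polygons and annuli of \cite{Y1} where the latter are defined. The edges of $P$ are \emph{diagonals} or \emph{boundary sides}.

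\begin{definition}[{cf. \cite[Definitions 1.2 and 6.4]{Y1}}]\label{defmatch}
A \emph{perfect matching of angles} $A$ in a chart $P$ marks one angle in each triangle, so that the plain ends of the lifted curve carry no marked angle and every other vertex carries exactly one. For a side $\s$ of a triangle $\D$, put
\[
 \mu_A(\D,\s)=[\text{the angle of $\D$ opposite to $\s$ is marked}]-\tfrac12[\text{$\s$ is a diagonal}],
\]
where $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise. Let $m_A(\s)$ be the sum of $\mu_A(\D,\s)$ over the triangles on the one or two sides of $\s$. If $P$ is an annulus, we also require $m_A(\s)\neq0$ for some diagonal $\s$; this excludes two matchings. We write $\bA(P)$ for the set of these matchings, and extend it to disjoint unions of charts as a product.
\end{definition}

Let $\s^+$ and $\s^-$ be the sides of $\D$ that follow and precede $\s$ in clockwise order. There is a unique \emph{minimal matching} $A_-$ such that each $A\in\bA(P)$ has a \emph{height function} $h_A$ on the edges of $P$, with values in $\bZ_{\ge0}$ and zero on boundary sides, satisfying
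\begin{equation}\label{height}
 \mu_A(\D,\s)-\mu_{A_-}(\D,\s)=h_A(\s^+)-h_A(\s^-)
\end{equation}
(Lemma \ref{heights}). Put $v(A)=\sum_\s h_A(\s)v_\s$, where $v_\s=v_\tau$ if $\s$ lies over $\tau$. We call $u\in K$ \emph{adapted} to $P$ if $\Lambda(v_\tau,u)=\sum_{\s\text{ over }\tau}m_{A_-}(\s)$ for all $\tau\in T$. This fixes the first $N$ coordinates of $u$, its \emph{mutable part}.

The power of $q$ depends on an ordering of the triangles.

\begin{definition}
A \emph{stacking} of $P$ consists of a total order $\prec$ on the edges over each arc or boundary segment of $T$, with the following property. If two distinct triangles $\D,\D'$ lie over the same triangle of $T$, then their three pairs of corresponding sides are ordered in the same way. We order $\D$ and $\D'$ accordingly.
\end{definition}

The charts $T_\de$ and $T_\g$ always have stackings, and Lemma \ref{stack} constructs one. For a lamination $L$, choose a stacking for each of its curves, and form a disjoint union $T_L$ as follows.
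\begin{itemize}
\item A tagged arc $\de$ of weight $k$ contributes $k$ copies of $T_\de$.
\item A loop $\g$ of weight $k$ contributes the $k$-fold cyclic cover of $T_\g$. Orient $\g$ and choose a diagonal of $T_\g$. Its lifts $\s_\g^1,\dots,\s_\g^k$, in cyclic order, cut the cover into $k$ sheets, the $j$-th of which starts at $\s^j_\g$. Triangles over the same triangle of $T$ are ordered by their images in $T_\g$ if these differ, and by their sheet numbers otherwise.
\end{itemize}
Triangles in different components are ordered by any fixed total order on the components. For $\D\prec\D'$, let $\s\mapsto\s'$ be the correspondence between their sides, and put
\[
 [\D,\D']_A=\sum_{\s}\bigl(h_A(\s)\,\mu_A(\D',\s')-h_A(\s')\,\mu_{A_-}(\D,\s)\bigr).
\]
Writing $k_\g$ for the weight of a loop $\g\in L$, we define
\begin{equation}\label{inv}
 \inv(A)=\sum_{\D\prec\D'}[\D,\D']_A+\sum_{\g}\sum_{j=1}^{k_\g}\bigl(h_A(\s^1_\g)-h_A(\s^j_\g)\bigr).
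\end{equation}

\begin{theorem}\label{main}
Let $L$ be a lamination and let $u\in K$ be adapted to $T_L$. For all choices made above,
\[
 \sum_{A\in\bA(T_L)}q^{\inv(A)/2}X^{u+v(A)}=\kappa_L\,\vt_u .
\]
Here $\kappa_L=1$ unless $(S,M)$ is the once-punctured torus. For that surface,
\[
 \kappa_L=\prod_{i=1}^n\bigl(1+q^{i-1/2}X^{b_1+b_2+b_3}\bigr)^2,
\]
where $n$ is the total weight of the notched arcs of $L$. Every $u\in K$ is adapted to $T_L$ for exactly one $L$.
\end{theorem}

The formula for $\vt_u$ is thus free of subtractions, except for notched arcs on the torus, where one has to divide by $\kappa_L$.

\subsection{Example}

Take the annulus with one marked point on each boundary component, with $b_1=(0,2)$ and $b_2=(-2,0)$. Let $L$ be its essential loop with weight $2$, so that $u=(2,-2)$. The diagonals of $T_L$, starting from $\s^1_\g$, lie over the arcs $1,2,1,2$. There are seven matchings:
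\[
\begin{array}{c|ccccccc}
 h_A&0000&0100&0001&0101&1101&0111&1111\\ \hline
 \inv(A)&0&-1&1&0&1&-1&0
\end{array}
\]
For $1101$ and $0111$ the value comes from the second sum in \eqref{inv}. We obtain
\[
 \vt_u=X^{(2,-2)}+X^{(-2,-2)}+X^{(-2,2)}+(q^{1/2}+q^{-1/2})\bigl(X^{(0,-2)}+X^{(-2,0)}\bigr).
\]

\subsection{Earlier work}

For $q=1$ and a single curve of weight one, Theorem \ref{main} recovers the expansions in \cite[Theorems 1.5 and 6.5]{Y1}. It needs no separate formula when the underlying plain arc lies in $T$. Other classical formulas for cluster variables are given in \cite{W,PRS} and, for orbifolds, in \cite{BKKOY}. Quantum cluster variables were expanded in \cite{CL} for type $A$ and the Kronecker quiver, and by Huang \cite{H} in general, with powers of $q$ given by valuation maps on lattices of matchings.

Quantum elements for loops come from the quantum trace \cite{BW}. Cho, Kim, Kim and Oh \cite{CKKO} proved their Laurent positivity. Their compatible orderings play the role of our stackings, and they yield a positive state sum for loops of weight one. Mandel and Qin \cite{MQ} identified quantum bracelets with theta functions, and we use their theorem. For notched arcs on closed once-punctured surfaces of genus at least two, they define the quantum element through the Donaldson--Thomas transformation and ask for a more direct definition. For the torus, they obtain the factor $4^n$ in the classical coefficient-free case.

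To our knowledge, the matching formula for loops of higher weight, the formula for these notched arcs and the factor $\kappa_L$ are new. Several tools are borrowed. Stackings and the tower argument come from \cite{LW}. The $q$-powers of quantum matrices appear in \cite{DL,CFRS}; see also \cite{B}. Our flip is a form of urban renewal for dimer models, and repeated Dehn twists are used in a related way in \cite{Y2,MQ}.

\section{Preliminary}\label{prelim}

\subsection{Quantum cluster algebras}

The ground ring is $R=\bZ[q^{\pm1/2d}]$, where $d\Lambda$ is integral. Frozen variables are inverted. We write $Z\doteq Z'$ if $Z$ and $Z'$ differ by a power of $q$ and a Laurent monomial in the frozen variables. Let $\cU$ be the ring of elements that are Laurent polynomials in every seed. An element lies in $\cU$ as soon as it is Laurent in one seed and in its $N$ neighbours \cite[Theorem 5.1]{BZ}.

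For $n\ge0$ put
\[
 E_n(t)=\prod_{i=1}^n\bigl(1+q^{(2i-1-n)/2}t\bigr),\qquad E_{-n}=1/E_n .
\]
After mutation at $k$, we index the new monomials $X'^w$ by the same lattice $K$, replacing its basis vector $e_k$ by $-e_k+\sum_i[-b_{ik}]_+e_i$, where $[x]_+=\max(x,0)$. The exchange relation and the $q$-binomial theorem give the following description of mutation. Two Laurent polynomials $\sum c_wX^w$ and $\sum c'_wX'^w$ are equal if and only if, for all $w\in K$,
\begin{equation}\label{line}
 \sum_jc_{w+jb_k}t^j=E_{-w_k}(t)\sum_jc'_{w+jb_k}t^j .
\end{equation}

For a linear function $\xi$ on $K\otimes\bR$, let $\deg_\xi Z$ be the maximum of $\xi$ on the exponents of $Z\ne0$.

\begin{lemma}\label{newton}
Let $Z\neq0$ be Laurent before and after mutation at $k$. Then $\deg_\xi Z$ in the old seed equals $\deg_{\xi'}Z$ in the new one, where $\xi'(w)=\xi(w)-w_k[\xi(b_k)]_+$. Hence mutation preserves inclusions of Newton polytopes. If the Newton polytope of $Z\in\cU$ lies in that of a quantum cluster variable, then $Z$ is an $R$-multiple of this variable.
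\end{lemma}

\begin{proof}
The two sums in \eqref{line} have the same lowest degree, and their highest degrees differ by $-w_k$. This gives the first claim. The second follows since $\xi\mapsto\xi'$ is bijective. For the third, pass to a seed containing the variable, where its polytope is a point.
\end{proof}

\subsection{Flips of ideal triangulations}\label{ideal}

Any two ideal triangulations are connected by flips, and there is one without self-folded triangles \cite{FST}. Their seeds are called \emph{ideal seeds}.

Let $T'$ be obtained by flipping $\tau$ to $\tau'$. Let the triangles at $\tau$ have sides $(\tau,\alpha,\beta)$ and $(\tau,\alpha^*,\beta^*)$ in clockwise order. The new triangles are $(\tau',\beta,\alpha^*)$ and $(\tau',\beta^*,\alpha)$. If $n_\s$ is the multiplicity of $\s$ in $\{\alpha,\alpha^*\}$, then
\begin{equation}\label{vflip}
 v'_{\tau'}=-v_\tau,\qquad v'_\s=v_\s+n_\s v_\tau\quad(\s\ne\tau).
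\end{equation}
Indeed, with the convention $x_\ell=x_rx_{r'}$, the exchange relation is the Ptolemy relation \cite{FT}. So the exponent attached to $x_{\tau'}$ is that of $x_\alpha x_{\alpha^*}/x_\tau$, up to frozen variables. The vectors $v_\s$ form the basis of $V=\sum_k\bR b_k$ that is dual under $\Lambda$ to the exponents of the $x_\s$, and \eqref{vflip} follows.

Let $c$ be a simple curve in $S\setminus M$ that is closed or ends on boundary segments. Let $i(c,\s)$ be its intersection number with an arc or boundary segment $\s$. Define $\xi_c\in V^*$ by
\[
 \xi_c(v_\tau)=\sum\bigl(i(c,\tau^-)-i(c,\tau^+)\bigr),
\]
where the sum is over the two sides of $\tau$. Up to a constant factor these are the shear coordinates of $c$. The relation
$i(c,\tau)+i(c,\tau')=\max\{i(c,\alpha)+i(c,\alpha^*),\,i(c,\beta)+i(c,\beta^*)\}$
and \eqref{vflip} show that the map $\xi\mapsto\xi'$ of Lemma \ref{newton} sends the function $\xi_c$ of $T$ to that of $T'$.

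\subsection{Quantum theta functions}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{DM}}]\label{DM}
We have $\vt_u=\sum_{e\in\bZ_{\ge0}^N}c_eX^{u+\sum e_kb_k}$, where $c_0=1$ and each $c_e\in\bZ_{\ge0}[q^{\pm1/2}]$ is invariant under $q\mapsto q^{-1}$. The theta functions do not depend on the seed and include the quantum cluster variables. They form a topological basis with non-negative structure constants. Those that are Laurent polynomials lie in $\cU$. If $u$ and $u'$ have the same mutable part, then $\vt_u\doteq\vt_{u'}$.
\end{theorem}

The \emph{coefficient-free value} of an element is obtained by setting $q$ and the frozen variables equal to $1$. Let $C_0=2$, $C_1=z$, $C_{k+1}=zC_k-C_{k-1}$ be the Chebyshev polynomials. Let $x_\de$ be the lambda length of a tagged arc, and $x_\g$ the trace of the monodromy along a loop. If $\de$ is a notched arc on a closed once-punctured surface, with underlying plain arc $\tau$, then $x_\de=x_\tau\eta^2$ \cite{FT}. Here $\eta$ is the length of the horocycle, that is, the sum over all angles of $T$ of the opposite side divided by the two adjacent sides.

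\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{MQ}}]\label{MQ}
The mutable parts of the vectors $u\in K$ correspond bijectively to the laminations $L$, additively in the weights, and each $\vt_u$ is a Laurent polynomial. We say that $\vt_u$ has \emph{type} $L$.
\begin{enumerate}
\item The coefficient-free value of $\vt_u$ is $4^{-n}\prod x_\de^{k}\prod C_{k}(x_\g)$. The products are over the arcs and loops of $L$, with their weights $k$. Here $n$ is the total weight of the notched arcs for the once-punctured torus, and $n=0$ otherwise. The values for laminations consisting of loops are linearly independent.
\item If $L$ is a loop $\g$ of weight $k$, then $\vt_u|_{q=1}$ is, up to a frozen monomial, the trace of the monodromy along $\g^k$, written in the shear coordinates $X^{b_1},\dots,X^{b_N}$.
\end{enumerate}
\end{theorem}

We use (2) only for triangulations without self-folded triangles. The trace is then given by the usual product of triangular matrices \cite{FG}, or equivalently by the band graph formula of \cite{MSW2}.

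\begin{lemma}\label{positive}
Let $(S,M)$ be closed with one puncture. Suppose that $W\in\cU$ has non-negative coefficients in every seed, and that $w_1+\dots+w_N=0$ for all its exponents $w$. Then $W$ is a finite sum of theta functions multiplied by powers of $q$.
\end{lemma}

\begin{proof}
Write $W=\sum c_u\vt_u$. The mutable coordinates of each $b_k$ have sum zero, so the same holds for each $u$ that occurs. The coefficient $c_u$ is the coefficient of $X^u$ in the expansion of $W$ at a generic point of the scattering diagram sufficiently close to $u$. (This is the fact behind the atomicity statement in \cite[Theorem 1.1]{DM}; compare \cite[Proposition 6.4]{GHKK}.) The cluster chambers are dense in the half-space $w_1+\dots+w_N\ge0$ by \cite[Theorem 1.2]{Y2}, so we may take the point in one of them. There the expansion is the Laurent expansion in a seed \cite[Section 1.2]{DM}. Thus $c_u$ is non-negative. No cancellation can occur, so each $u$ with $c_u\ne0$ is an exponent of $W$, and the sum is finite.
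\end{proof}

\section{Perfect matchings of angles in charts}\label{charts}

In this section we assume $\bA(P)\ne\emptyset$. The operations below preserve this property, and the proofs in Section \ref{proof} exhibit a matching for every curve in some triangulation. So the assumption always holds.

\subsection{Height functions}

A chart carries the fundamental group of its covering, so the rest of the dual graph of the covering consists of trees. Any two charts of a curve therefore lie in a third one, which is obtained from either of them by repeatedly attaching an \emph{ear}, that is, a triangle glued along one boundary side. The new vertex of an ear must be marked in the ear. Hence attaching an ear gives a bijection on matchings that extends $m_A$ and $h_A$ by zero.

\begin{lemma}\label{heights}
The minimal matching and the height functions exist and are unique. If $P$ is the smallest chart of $\g^k$, then the height functions are the functions $h$ from the diagonals to $\{0,1\}$ with $h(\s^+)\ge h(\s^-)$ for every boundary side $\s$. In this case
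\begin{equation}\label{mus}
 \mu_A(\D,\s)=s_A(\s^+)-s_A(\s^-),
\end{equation}
where $s_A=h_A-\frac12$ on diagonals and $s_A=0$ on boundary sides.
\end{lemma}

\begin{proof}
Let $P$ be a disc and fix $A_0\in\bA(P)$. View $\mu_A-\mu_{A_0}$ as a function on angles. It has sum zero in each triangle and at each vertex. Since $P$ is simply connected, it equals $h(\s^+)-h(\s^-)$ for a unique integer function $h$ that vanishes on boundary sides. Conversely, such an $h$ comes from a matching exactly when adding these differences to the indicator function of $A_0$ gives non-negative values. The set of these $h$ is finite and closed under pointwise minimum. Its least element gives $A_-$.

For an annulus we may assume that $P$ is smallest. Orient its core. If the core enters $\D$ through $\s$ and leaves through $\s'$, let $z$ be the corner between these sides, and let $x$ and $y$ be the other corners on $\s$ and $\s'$. Call an end of a diagonal \emph{early} if the marked angle at this vertex lies behind the diagonal. The end $x$ of $\s$ is early if and only if $\D$ does not mark $x$. The end $y$ of $\s'$ is early if and only if $\D$ marks $y$. The end $z$ becomes early exactly when $\D$ marks $z$. So all diagonals have the same number of early ends.

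This number is $0$ exactly when all triangles mark $x$, and $2$ exactly when all mark $y$. In both cases $m_A$ vanishes on the diagonals. Conversely, if it vanishes there, then counting shows that no corner $z$ is marked, and neighbouring triangles must make the same choice. So these are the two excluded matchings.

In the remaining case, put $h_A(\s)=0$ if the left end of $\s$ is early and $h_A(\s)=1$ otherwise. If $z$ is on the left, marking $x$, $y$, $z$ gives $(h_A(\s),h_A(\s'))=(0,0)$, $(1,1)$, $(1,0)$ respectively. If $z$ is on the right, it gives $(1,1)$, $(0,0)$, $(0,1)$. This proves \eqref{mus} and the description of the height functions.
\end{proof}

\subsection{Stackings}

\begin{lemma}\label{stack}
Every chart of a tagged arc, or of an essential loop with $k=1$, has a stacking.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the incidence graph of the triangles and edges of the chart, so that $\pi_1(\Gamma)=H$. It is immersed in the corresponding graph of $T$; let $\Gamma_0$ be its image. Given $\Gamma\to\Gamma_j$, suppose that a non-zero class in $H^1(\Gamma_j;\bZ)$ vanishes on $\Gamma$. Lift $\Gamma$ to the associated $\bZ$-covering, and let $\Gamma_{j+1}$ be the image. This covering has no section, so $\Gamma_{j+1}$ has more cells than $\Gamma_j$. The process therefore stops, at a graph $\Gamma_j$ such that $H_1(\Gamma;\bQ)\to H_1(\Gamma_j;\bQ)$ is onto.

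The group $H'=\pi_1(\Gamma_j)$ contains $H$, and its rank is at most that of $H$. We claim that $H'=H$. This is clear in rank $0$. In rank $1$ it holds because a simple loop is not a proper power. In rank $2$, the two generators of $H$ are independent in the homology of $H'$. So the covering associated with $H'$ has two distinct cusps, and it is a pair of pants. The lift of the arc is simple and joins these cusps, so the loops around its ends generate $H'$.

An immersion of connected graphs that is bijective on $\pi_1$ is injective, so $\Gamma=\Gamma_j$. For distinct edges $\s,\s'$ over the same edge of $T$, take the first stage at which their images differ. There $\s'$ is the translate of $\s$ by some $n\neq0$, and we put $\s\prec\s'$ if $n>0$. This is a lexicographic order, and it is a stacking by unique path lifting.
\end{proof}

Let now $P$ be a disjoint union of charts, with a stacking of the whole union, and let $u$ be adapted to $P$. Define $\inv(A)=\sum_{\D\prec\D'}[\D,\D']_A$ and
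\[
 Z(P,u)=\sum_{A\in\bA(P)}q^{\inv(A)/2}X^{u+v(A)}.
\]
We use the same notation for the sum in Theorem \ref{main}. Changing the frozen part of $u$ does not affect $Z(P,u)$ up to $\doteq$. By \eqref{height},
\begin{equation}\label{exponent}
 \Lambda(v_\tau,u+v(A))=\sum_{\s\text{ over }\tau}m_A(\s).
\end{equation}

Put $\sgn(\s,\s')=1$ if $\s\prec\s'$, put $\sgn(\s,\s')=-1$ if $\s'\prec\s$, and put it equal to $0$ otherwise. For functions $k,m$ on the edges, let $\Omega(k,m)=\sum_{\s,\s'}\sgn(\s,\s')k(\s)m(\s')$.

\begin{lemma}\label{diff}
For $A,\tilde A\in\bA(P)$ we have
$\inv(A)-\inv(\tilde A)=\frac12\,\Omega(h_A-h_{\tilde A},\,m_A+m_{\tilde A})$.
The stacking extends to any attached ear, and this does not change $Z(P,u)$.
\end{lemma}

\begin{proof}
For functions $k,k'$ on the sides of a triangle, put
\[
 \omega(k,k')=\sum_\s k(\s)\bigl(k'(\s^+)-k'(\s^-)\bigr).
\]
This form is skew-symmetric. Write $h=h_A$, $\tilde h=h_{\tilde A}$ and $\psi(k,k')=\sum_{\D\prec\D'}\omega(k|_\D,k'|_{\D'})$. If a diagonal $\s$ and another edge $\s'$ lie over the same arc, then each triangle at $\s'$ corresponds to exactly one triangle at $\s$, and these triangles are ordered as the edges are. With \eqref{height}, this gives
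\[
 \inv(A)=\Omega(h,m_{A_-})+\psi(h,h),\qquad \Omega(k,m_A-m_{A_-})=\psi(k,h)+\psi(h,k)
\]
for every $k$ supported on diagonals. Use these identities for $A$ and $\tilde A$ with $k=h-\tilde h$ to get the formula.

For an ear, the side along which it is glued determines its position among the triangles over the same triangle of $T$. Insert each new side in the corresponding position among their sides. Since $h_A$ and $m_A$ are extended by zero and $\inv(A_-)=0$, the formula shows that $\inv$ is unchanged.
\end{proof}

\begin{lemma}\label{normal}
Suppose that $Z(P,u)$, or $Z(T_L,u)$, equals $cW$, where $c\in R$ and $W$ is the sum of $X^{u'}$ and terms with exponents $u'+\sum e_kb_k$, $0\ne e\in\bZ_{\geq0}^N$. Then $u=u'$ and $c=1$. The same holds at $q=1$.
\end{lemma}

\begin{proof}
Take $A$ with $u+v(A)=u'$. Since $u$ is an exponent of $W$, all coordinates of $v(A)$ in the basis $(b_k)$ are at most $0$. Let $h(\tau)\ge0$ be the sum of $h_A$ over the edges above $\tau$. These coordinates are $h(\ell)-h(r)$ for the arcs $r'$, and $h(\tau)$ for all other tagged arcs. Hence $h_A=0$, that is, $A=A_-$.
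\end{proof}

\subsection{Invariance under flips}

\begin{proposition}\label{flip}
Let $P$ be a stacked union of charts for $T$, and let $T'$ be any ideal triangulation. There are a stacked union $P'$ of charts of the same curves for $T'$ and an adapted $u'$ such that $Z(P,u)\doteq Z(P',u')$, where the right side is taken in the seed of $T'$. At $q=1$ the same holds for charts without a stacking.
\end{proposition}

\begin{proof}
It suffices to treat one flip, with the notation of Subsection \ref{ideal}. After attaching ears, no boundary side lies over $\tau$. Let $\tau_1\prec\dots\prec\tau_r$ be the edges over $\tau$, and let $Q_i$ be the quadrilateral around $\tau_i$, with sides $\alpha_i,\beta_i,\alpha^*_i,\beta^*_i$. Flip all the $\tau_i$, and order the new diagonals $\tau'_i$ in the same way. This gives a stacked union $P'$.

A matching marks two of the four corners of each $Q_i$. Put two matchings in the same \emph{class} if they agree outside the $Q_i$ and mark the same corners. The conditions at the vertices only involve these data, so $P$ and $P'$ have the same classes. The number $m_i=m_A(\tau_i)$ depends only on the class, and there are three cases.
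\begin{itemize}
\item Two adjacent corners are marked, and $m_i=0$. There is one way to do so in $P$ and one in $P'$. The marked angles are opposite to the diagonal and to one side of $Q_i$, the same side for both.
\item The ends of $\tau_i$ are marked, and $m_i=-1$. There is one way in $P'$. In $P$, the marked angles are opposite to $\alpha_i,\alpha_i^*$ or to $\beta_i,\beta^*_i$. The second choice is higher by one at $\tau_i$.
\item The ends of $\tau'_i$ are marked, and $m_i=1$. There is one way in $P$. In $P'$, the marked angles are opposite to $\alpha_i,\alpha_i^*$ or to $\beta_i,\beta^*_i$. The second choice is lower by one at $\tau'_i$.
\end{itemize}
Let $A$ and $A'$ be the members of a class, in $P$ and in $P'$, that always make the first choice. Then
\begin{equation}\label{mflip}
 m_{A'}(\tau'_i)=-m_i,\qquad m_{A'}(\s)=m_A(\s)+\sum_im_i\bigl([\s=\alpha_i]+[\s=\alpha_i^*]\bigr)
\end{equation}
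for the other edges $\s$. In particular, the matchings excluded in Definition \ref{defmatch} correspond to each other.

Let $\tilde A,\tilde A'$ be the corresponding members of a second class, and put $k=h_A-h_{\tilde A}$. Between the two classes, $m_i$ changes by $k(\alpha_i)+k(\alpha^*_i)-k(\beta_i)-k(\beta^*_i)$. Applying \eqref{height} to the angles opposite to the sides of $Q_i$, we see that $k'=h_{A'}-h_{\tilde A'}$ is given by
\begin{equation}\label{kflip}
 k'(\tau'_i)=k(\alpha_i)+k(\alpha^*_i)-k(\tau_i),\qquad k'=k\ \text{ elsewhere}.
\end{equation}
By \eqref{vflip} and \eqref{kflip}, there is a vector $u'$ with $u'+v'(A')=u+v(A)$ for all classes. It is adapted to $P'$ by \eqref{vflip}, \eqref{exponent} and \eqref{mflip}.

Every diagonal over $\alpha$ is one of the $\alpha_i$, and $\sgn(\alpha_i,\alpha_j)=\sgn(\tau_i,\tau_j)$. The same holds for $\alpha^*$. In passing from $\Omega(k,m_A)$ to $\Omega(k',m_{A'})$, the pairs over $\tau$ therefore lose
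\[
 \sum_{i,j}\sgn(\tau_i,\tau_j)\bigl(k(\alpha_i)+k(\alpha_i^*)\bigr)m_j,
\]
and the other pairs gain the same amount. This also applies to $m_{\tilde A}$. By Lemma \ref{diff}, $\inv(A)-\inv(A')$ is independent of the class.

It remains to compare the sums over one class. Put $w=u+v(A)$, $n=-\sum m_i=-\Lambda(v_\tau,w)$ and $c_i=\sum_{j>i}m_j-\sum_{j<i}m_j$. Switching to the second choice in $Q_i$ adds $v_\tau$ to the exponent and, by Lemma \ref{diff}, adds $c_i$ to $\inv$. This holds in both $P$ and $P'$. So by \eqref{line} we need
\[
 \prod_{m_i=-1}\bigl(1+q^{c_i/2}t\bigr)=E_n(t)\prod_{m_i=1}\bigl(1+q^{c_i/2}t\bigr).
\]
The partial sums $S_i=m_1+\dots+m_i$ form a walk from $0$ to $-n$, and $c_i=-n-S_{i-1}-S_i$. Steps up and down between the same two levels give equal factors, which cancel. One step remains for each pair of consecutive levels between $0$ and $-n$. These steps give the factors of $E_{|n|}$, on the left if $n>0$ and on the right if $n<0$, as required.

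At $q=1$ the stacking plays no role in the argument.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

In Subsections \ref{plain}--\ref{closed} we treat the laminations for which $T_L$ is connected. By Lemma \ref{normal}, it is enough to prove the formula up to $\doteq$, or up to a factor in $R$.

\subsection{The case of plain arcs}\label{plain}

Let $\de$ be plain. By Proposition \ref{flip} we may assume $\de\in T$, and by Lemma \ref{diff} that the chart is a single triangle. Its only matching marks the angle opposite to $\de$. Hence $Z(T_\de,u)\doteq X_\de$, the quantum cluster variable of $\de$.

\subsection{The case of notched arcs}

Suppose that $(S,M)$ is not closed with one puncture, so that every tagged arc gives a cluster variable.

\begin{lemma}\label{classical}
For every tagged arc $\de$, we have $Z(T_\de,u)\doteq X_\de$ at $q=1$.
\end{lemma}

This is essentially \cite[Theorem 1.5]{Y1}. We include a proof that covers all positions of $\de$ at once.

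\begin{proof}
The statement is independent of $T$ by Proposition \ref{flip}, and of the frozen variables by \cite[Corollary 6.3]{FZ2}. We use induction on the number of notches. Suppose that it holds for $\de$, which is plain at a puncture $p$, and let $\de^*$ be obtained by notching its ends at $p$.

Choose $T$ such that $p$ lies inside a self-folded triangle with loop $\ell$ and radius $r$. We may assume that $r$ is not the arc underlying $\de$; otherwise flip $\ell$ and then $r$. Take principal coefficients. By \cite[Proposition 3.15]{MSW1}, the expansion for $\de^*$ is obtained from that for $\de$ by the exchange $x_r\leftrightarrow x_{r'}$, $y_r\leftrightarrow y_{r'}$. We show that our sums are related in the same way, up to a monomial in the $y$'s. In these sums an edge over $\ell$ has variables $x_rx_{r'}$ and $y_{r'}$, and an edge over $r$ has variables $x_r$ and $y_r/y_{r'}$.

Each end of the lift of $\de$ over $p$ lies in a single triangle of $T_\de$. This triangle has a diagonal $\tilde\ell$ over $\ell$ and two boundary sides over $r$. Gluing these two sides, at each such end, gives a chart of $\de^*$. Before gluing, the triangle marks one end of $\tilde\ell$, and the other end is marked elsewhere. After gluing, it marks the puncture, and the single end of $\tilde\ell$ is marked elsewhere. So the matchings correspond bijectively, with the same relative heights, and the new diagonal has the same relative height as $\tilde\ell$. The factor $x_ry_{r'}^{h(\tilde\ell)}$ is thus replaced by $x_{r'}y_r^{h(\tilde\ell)}$, as required.

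Consider any other vertex $\tilde p$ over $p$. Its triangles $\D_1,\dots,\D_j$ have sides $(r_{i-1},\ell_i,r_i)$ in clockwise order, where $r_i$ joins $\tilde p$ to a vertex $z_i$. Suppose that $\tilde p$ is marked in $\D_c$. Then there are $0\le a<c\le b\le j$ such that $\D_i$ marks $z_{i-1}$ for $i\le a$ and for $c<i\le b$, and marks $z_i$ for the other $i\ne c$. Changing $c$ within $(a,b]$ gives another matching and changes only the heights of the $r_i$. The factors $x_r$ from the edges $r_i$ cancel, since $j-1$ marked angles are opposite to them and $j-1$ of them are diagonals. By \eqref{height}, up to constants independent of the matching,
\[
 h(r_i)=[i\ge c],\qquad h(\ell_i)=h(r_{i-1})-[\D_i\text{ marks }z_{i-1}].
\]
Up to constants, this gives $\sum h(r_i)=-c$ and $\sum h(\ell_i)=-a-b$. So these edges contribute a fixed monomial times
$\sum_{c=a+1}^by_r^{-c}y_{r'}^{c-a-b}$.
Substituting $a+b+1-c$ for $c$, we see that the exchange multiplies this sum by $y_r/y_{r'}$, whatever $a$ and $b$ are. All remaining factors are invariant under the exchange.
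\end{proof}

Now let $q$ be generic. By Proposition \ref{flip}, $Z(T_\de,u)$ is Laurent in every ideal seed. The seed of a triangulation without self-folded triangles has only ideal neighbours, so $Z(T_\de,u)\in\cU$. Its coefficients are non-negative, so no exponent disappears at $q=1$. By Lemma \ref{classical}, for a suitable frozen part of $u$, all its exponents are exponents of $X_\de$. By Lemma \ref{newton} it is an $R$-multiple of $X_\de$. This proves Theorem \ref{main} for $\de$.

\subsection{The case of essential loops}\label{loops}

Let $L$ be a loop $\g$ of weight $k$. For $k>1$, the order on the triangles of $T_L$ is not a stacking, because it changes across the diagonals $\s^j_\g$. The second sum in \eqref{inv} compensates for this.

\begin{lemma}\label{cheb}
The element $Z(T_L,u)$ is Laurent in every ideal seed.
\end{lemma}

\begin{proof}
Let $P_j$ be the disjoint union of $j$ copies of $T_\g$. Order its edges first by their images in $T_\g$ and then by the number of the copy. This is a stacking. For $P_j$ and for $T_L$, equation \eqref{mus} and the skew-symmetry of $\omega$ give
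\begin{equation}\label{pair}
 [\D,\D']_A=\omega(s_A|_\D,s_A|_{\D'})+\text{const}.
\end{equation}
The constant does not depend on $A$, and it vanishes if $\D$ and $\D'$ have the same image in $T_\g$. Let $\inv_0(A)$ be the sum of \eqref{pair} over the pairs with the same image. Let $\bar s_A$ be the function on the diagonals of $T_\g$ obtained by summing $s_A$ over fibres. By bilinearity, the other pairs contribute $\psi(\bar s_A,\bar s_A)$ plus a constant, where $\psi$ is the form of $T_\g$ defined in the proof of Lemma \ref{diff}.

For each triangle $\D$ of $T_\g$, take an algebra with basis $Y_\D^s$, where $s$ is a $\frac12\bZ$-valued function on its two diagonals, and with product $Y_\D^sY_\D^{s'}=q^{\omega(s,s')/2}Y_\D^{s+s'}$. We work in the tensor product of these algebras. Let $G_\D$ be the $2\times2$ matrix whose rows and columns are indexed by the heights $0,1$ of the entering and leaving diagonals. Its entry is $Y_\D^{h-1/2}$ for the three pairs of heights allowed by Lemma \ref{heights}, and $0$ for the fourth. With $Q=q^{1/2}$, the entries $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $G_\D$ satisfy
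\begin{gather*}
 ab=Qba,\quad ac=Qca,\quad bd=Qdb,\quad cd=Qdc,\quad bc=cb,\\
 ad-Qbc=1=da-Q^{-1}bc .
\end{gather*}
Indeed, $d=a^{-1}$, one of $b,c$ is zero, and $\omega$ takes the value $\frac12$ on the exponent of $a$ and that of the other one. These are the relations of quantum $SL_2$. They pass to products of matrices whose entries commute with each other. So they hold for the product $G$ of all $G_\D$ along $\g$, starting at the chosen diagonal.

For a matrix $F$, put $(F*G)_{ij}=\sum_lQ^{i-l}F_{il}G_{lj}$. Let $G^{[0]}=I$ and $G^{[j+1]}=G^{[j]}*G$, so that $G^{[1]}=G$. With $z=\tr G=a+d$, the relations give
\[
 G^{[2]}=\begin{pmatrix}a^2+Q^{-1}bc&ab+Q^{-1}bd\\ Qca+dc&Qcb+d^2\end{pmatrix}=zG-I .
\]
The map $F\mapsto F*G$ commutes with left multiplication by $z$. Hence $G^{[j+2]}=zG^{[j+1]}-G^{[j]}$, and taking traces gives
\[
 C_k(z)=\sum_{i_1,\dots,i_k}Q^{\sum_j(i_1-i_j)}G_{i_1i_2}G_{i_2i_3}\cdots G_{i_ki_1}.
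\]
Write $Y^{\bar s}=\bigotimes_\D Y_\D^{\bar s|_\D}$. Expanding the entries of $G$, we get
\[
 z^j=\sum_{A\in\bA(P_j)}Q^{\inv_0(A)}Y^{\bar s_A},\qquad
 C_k(z)=\sum_{A\in\bA(T_L)}Q^{\inv_0(A)+\sum_j(h_A(\s^1_\g)-h_A(\s^j_\g))}Y^{\bar s_A}.
\]
Let $u_0=u+\frac k2\sum_\s v_\s$, where $\s$ runs over the diagonals of $T_\g$. Its mutable part is zero by \eqref{mus}. Apply the linear map
\[
 Y^{\bar s}\longmapsto Q^{\psi(\bar s,\bar s)}X^{u_0+\sum\bar s(\s)v_\s}.
\]
Up to powers of $q$, it sends $C_k(z)$ to $Z(T_L,u)$. For $j\equiv k\pmod 2$, it sends $z^j$ to some $Z(P_j,u_j)$, which for $j=0$ is a frozen monomial. Since $C_k(z)$ is an integer combination of these powers, Proposition \ref{flip} finishes the proof.
\end{proof}

Let $A_+\in\bA(T_L)$ be the matching of height $1$ on all diagonals.

\begin{lemma}\label{face}
We have $\xi_\g(v(A))\le0$, with equality exactly for $A=A_\pm$.
\end{lemma}

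\begin{proof}
Draw the whole preimage of $\g$ in $T_L$. For a vertex $z$, take a diagonal ending at $z$, and let $d(z)$ be $\frac12$ plus the number of strands that cross it between $z$ and the core. Since $\g$ is simple, this does not depend on the diagonal. For an edge $\s$ with ends $z,z'$, the number $i(\g,\s)$ is $d(z)+d(z')$ if $\s$ is a diagonal, and $d(z)+d(z')-1$ otherwise.

The sum of $m_A$ over the ends of edges at $z$ is the number of unmarked angles at $z$ minus the number of diagonals at $z$, which is zero. Therefore $\sum_\s i(\g,\s)m_A(\s)$ is minus the number of marked angles opposite to boundary sides. It vanishes exactly when $h_A$ is constant on the diagonals. By \eqref{height}, this sum equals $\xi_\g(v(A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for loops]
At $q=1$, Lemma \ref{heights} identifies our sum with the trace in Theorem \ref{MQ}(2). By Proposition \ref{flip} and Lemma \ref{normal}, the formula then holds at $q=1$ for every ideal triangulation. By positivity, $Z(T_L,u)$ and $\vt_u$ have the same exponents.

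The exponents $u+v(A_\pm)$ have coefficient $1$ in $Z(T_L,u)$ by Lemma \ref{face}, since $\inv(A_+)=\inv(A_-)=0$ by \eqref{pair}. They also have coefficient $1$ in $\vt_u$, because these coefficients are non-negative, are invariant under $q\mapsto q^{-1}$ and equal $1$ at $q=1$.

Suppose that $D=Z(T_L,u)-\vt_u\ne0$. The function $f(\xi)=\deg_\xi\vt_u-\deg_\xi D$ depends only on $\xi|_V$, and $f(\xi_\g)>0$ by Lemma \ref{face}. Choose a simple curve $c$ with $i(c,\g)>0$ that is closed or ends on the boundary. Let $t$ be the Dehn twist along $\g$. Then $i(t^nc,\s)=n\,i(c,\g)\,i(\g,\s)+O(1)$ for each edge $\s$ of $T$. Hence
\[
 f(\xi_{t^nc})=n\,i(c,\g)f(\xi_\g)+O(1)\longrightarrow\infty .
\]
On the other hand, by Lemmas \ref{newton} and \ref{cheb} and Subsection \ref{ideal}, we may compute $f(\xi_{t^nc})$ in the seed of $t^nT$. There the Newton polytope of $D$ still lies in that of $\vt_u$. So $f(\xi_{t^nc})$ is at most the width of the latter polytope with respect to $\xi_{t^nc}$. By the formula at $q=1$, this width depends only on the triple $(t^nT,\g,t^nc)$ up to homeomorphism. It is therefore independent of $n$, a contradiction.
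\end{proof}

\subsection{The case of notched arcs on closed once-punctured surfaces}\label{closed}

Let $(S,M)$ be closed with one puncture, and let $\de$ be notched, with underlying plain arc $\tau$. All seeds are ideal and there are no self-folded triangles. The vector $\rho=b_1+\dots+b_N$ has mutable part zero, and it spans the vectors of $V$ with this property \cite[Theorem 14.3]{FST}. By \eqref{vflip} it is the same for all seeds. So by Proposition \ref{flip} we may assume $\tau\in T$. Put $Z=Z(T_\de,u)\in\cU$.

\smallskip
\emph{Step 1: the matchings.}
The chart $T_\de$ consists of the triangles around two vertices $p,p'$ joined by an edge $\tilde\tau$. Let $\s_0=\tilde\tau,\s_1,\dots,\s_l=\tilde\tau$ be the edges at $p$, numbered so that the triangle $\D_i$ has sides $(\s_{i-1},\s_i,t_i)$ in clockwise order. Use primed letters at $p'$. Then $\D_1=\D'_l$ and $\D_l=\D'_1$.

Mark $p$ in $\D_i$ and $p'$ in a different triangle $\D'_j$. Going around the boundary, we find that the rest of the matching is forced, except that there are two completions for $(i,j)=(1,1)$ and for $(l,l)$. In each case there is one completion $A_{ij}$ with
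\begin{equation}\label{mij}
 m_{A_{ij}}=\tilde\tau+(t_i-\s_{i-1}-\s_i)+(t'_j-\s'_{j-1}-\s'_j),
\end{equation}
written as a formal sum of edges. The two extra completions have $m=-\tilde\tau$, which is the value of \eqref{mij} at the two missing pairs $(1,l)$ and $(l,1)$. So the coefficient-free value of $Z$ is $x_\tau\eta^2$.

Let $\g_1,\g_2$ be the essential loops obtained by pushing $\tau$ off the puncture to either side. They are isotopic only on the torus. One boundary component of $T_{\g_1}$ is a single side over $\tau$. The matchings in $T_{\g_1}$ correspond to the angles at its vertex, and the angle with sides $\s_{i-1},\s_i$ gives $m=\tilde\tau+t_i-\s_{i-1}-\s_i$. The same holds for $\g_2$ and the angles on the other side of $\tau$. Hence $x_{\g_1}+x_{\g_2}=x_\tau\eta$.

\smallskip
\emph{Step 2: multiplication by $X_\tau$.}
By Step 1, the coefficient-free value of $X_\tau Z$ is
\begin{equation}\label{square}
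 C_2(x_{\g_1})+C_2(x_{\g_2})+2x_{\g_1}x_{\g_2}+4 .
\end{equation}
On the torus this is $4C_2(x_{\g_1})+8$. By Proposition \ref{flip} and \eqref{mij}, Lemma \ref{positive} applies to $X_\tau Z$. So by Theorem \ref{MQ}(1), $X_\tau Z$ is a sum of powers of $q$ times theta functions of types $2\g_1$, $2\g_2$, $\g_1+\g_2$ and $\emptyset$, with the multiplicities shown in \eqref{square}.

Let $\vt$ be a theta function of type $\de$. By Theorems \ref{DM} and \ref{MQ}(1), the same description holds for $X_\tau\vt$, with the multiplicities divided by $4$ on the torus. In every genus, $X_\tau\vt$ thus has exactly one term of type $2\g_1$. Choose the frozen part of $\vt$ so that this theta function also occurs in $X_\tau Z$. The indices of all terms of type $2\g_1$ then differ by integer multiples of $\rho$. So there is $\varphi\in R[X^{\pm\rho}]$ such that, for $D=Z-\varphi\vt$, the product $X_\tau D$ has no term of type $2\g_1$. In genus at least two, $X_\tau Z$ has only one such term, so $\varphi\doteq1$.

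\smallskip
\emph{Step 3: $D=0$.}
Put $a_j=\frac12\sum_\s i(\g_j,\s)v_\s$. These vectors do not involve $v_\tau$, their $\tau$-th coordinates vanish, and $\rho=a_1+a_2+v_\tau$. Let
$\xi(w)=\sum_{\s\in T}\bigl(i(\g_1,\s)+i(\g_2,\s)\bigr)w_\s$.
Since the loops miss $\tau$, we have $\xi(v_\tau)=0$.

By Step 1 and the triangle inequality, each of the two summands of $\xi$ is at most $0$ on the exponents of $x_{\g_1}$ and $x_{\g_2}$. Both therefore vanish on $\pm a_1$ and $\pm a_2$, and in particular $\Lambda(a_1,a_2)=0$. Record a normalized monomial by writing $s$, $t$, $Y$ for shifts of its exponent by $a_1$, $a_2$, $\rho$. By Lemma \ref{face} and Subsection \ref{loops}, the terms with $\xi=0$ in a theta function of type $k\g_1$ are recorded by $s^k+s^{-k}$, up to a frozen shift, and similarly for $\g_2$. A theta function of type $\g_1+\g_2$, for $\g_1\ne\g_2$, is a product of two such functions, by the first paragraph of Subsection \ref{general}. Multiplication by $X_\tau^{-1}$ introduces a power of $q$ that depends only on the exponent of $Y$.

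In genus at least two, the vectors $a_1,a_2,\rho$ are linearly independent. The terms of $D$ with $\xi=0$ are then recorded by
\[
 c_2(t^2+t^{-2})+c_3(s+s^{-1})(t+t^{-1})+c_4,
\]
where $c_2,c_3,c_4$ are $R$-combinations of rational powers of $Y$, and $D=0$ if they all vanish. All these exponents have $\tau$-th coordinate $-1$. Since $D\in\cU$, equation \eqref{line} shows that the expression is divisible by $1+Y/(st)$. Substitute $t=-Y/s$. The coefficients of $s^2$ and $s^{-2}$ give $c_3=c_2Y^{-1}$ and $c_3=c_2Y$. Hence $c_2=c_3=0$, and then $c_4=0$.

On the torus, $X_\tau D$ has only terms of type $\emptyset$. The exponents of $D$ then have $\tau$-th coordinate $-1$ and lie on one line in direction $\rho$. So \eqref{line} again forces $D=0$.

Thus $Z=\varphi\vt$, which proves the theorem for $\de$ in genus at least two.

\smallskip
\emph{Step 4: the factor on the torus.}
Here $l=6$. The edges $\s_i,\s'_i,t_{i-1},t'_{i-1}$ lie over the same arc, which depends on $i$ modulo $3$. The triangles $\D_i$ and $\D'_{i+1}$ lie over the same triangle, which depends on $i$ modulo $2$. By \eqref{mij}, the matchings with the same coefficient-free monomial as $A_{11}$ are $A_{11},A_{41},A_{14},A_{44}$. By Theorem \ref{MQ}(1), this monomial comes from a single term of $\vt$. So these four matchings determine $\varphi$.

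For $j=1,4$, we pass from $A_{1j}$ to $A_{4j}$ by raising the heights of $\s_1,\s_2,\s_3$ in turn. This adds $\rho$ to the exponent. Lemma \ref{diff} and \eqref{mij} give
\begin{align*}
 \inv(A_{41})-\inv(A_{11})&=-\sgn(\s_1,\s'_1)+\sgn(\s_2,\s_5),\\
 \inv(A_{44})-\inv(A_{14})&=-\sgn(\s_1,\s'_4)+\sgn(\s_2,t'_4)+\sgn(\s_3,\tilde\tau)-\sgn(\s_3,\s'_3).
\end{align*}
The first line vanishes by the stacking condition for $(\D_2,\D_6)$. The condition for $(\D_3,\D'_4)$ gives $\sgn(\s_2,t'_4)=\sgn(\s_3,\s'_3)$. The conditions for $(\D_2,\D'_5)$ and $(\D_3,\D'_6)$ give $\sgn(\s_1,\s'_4)=\sgn(\s_2,\s'_5)=\sgn(\s_3,\tilde\tau)$. So the second line vanishes too. Exchanging $p$ and $p'$, we also get $\inv(A_{14})=\inv(A_{11})$.

Let $w$ be the exponent of $A_{11}$. Since $\Lambda(\rho,w)=-1$, the four matchings contribute a power of $q$ times
\[
 X^w+2X^{w+\rho}+X^{w+2\rho}=(1+q^{1/2}X^\rho)^2X^w .
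\]
Hence $\varphi\doteq(1+q^{1/2}X^\rho)^2$, which proves the theorem for $\de$ on the torus.

\subsection{The general case}\label{general}

Let $\vt_{u_1},\dots,\vt_{u_r}$ be theta functions whose types correspond to the components $P_1\prec\dots\prec P_r$ of $T_L$. Put $u=\sum u_i$ and $\lambda=\sum_{i<j}\Lambda(u_i,u_j)$. By Theorem \ref{DM}, their product is $q^{\lambda/2}\vt_u$ plus a non-negative combination of other theta functions. By Theorem \ref{MQ}(1), the first term already accounts for the whole coefficient-free value. Therefore $\vt_{u_1}\cdots\vt_{u_r}=q^{\lambda/2}\vt_u$.

By the previous subsections, each $u_i$ is adapted to $P_i$. So the vectors adapted to $T_L$ are exactly the indices of the theta functions of type $L$, which proves the last assertion of the theorem. For $A=(A_1,\dots,A_r)$ and $i<j$, equation \eqref{exponent} gives
\begin{align*}
 \Lambda\bigl(u_i+v(A_i),u_j+v(A_j)\bigr)-\Lambda(u_i,u_j)
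 &=\Lambda\bigl(v(A_i),u_j+v(A_j)\bigr)-\Lambda\bigl(v(A_j),u_i\bigr)\\
 &=\sum[\D,\D']_A,
\end{align*}
where the sum is over $\D\subset P_i$ and $\D'\subset P_j$ lying over the same triangle of $T$. Hence
\[
 Z(P_1,u_1)\cdots Z(P_r,u_r)=q^{\lambda/2}Z(T_L,u).
\]
This proves the theorem when $\kappa_L=1$. On the torus, $X^\rho$ commutes with the theta functions of loops, and $\vt X^\rho=qX^\rho\vt$ for the theta function $\vt$ of a notched arc. Moving the $n$ factors $(1+q^{1/2}X^\rho)^2$ to the left gives $\kappa_L$. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{BKKOY}

\bibitem[BKKOY]{BKKOY} E. Banaian, W. Kang, E. Kelley, E. Kantarc{\i} O\u{g}uz and E. Y{\i}ld{\i}r{\i}m, {\it Cluster expansions from punctured orbifolds}, arXiv:2605.04982.

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, {\it Quantum cluster algebras}, Adv. Math. 195 (2005) 405--455.

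\bibitem[B]{B} F. Bonahon, {\it Miraculous cancellations for quantum $SL_2$}, arXiv:1708.07617.

\bibitem[BW]{BW} F. Bonahon and H. Wong, {\it Quantum traces for representations of surface groups in $SL_2(\mathbb{C})$}, Geom. Topol. 15 (2011) 1569--1615.

\bibitem[CL]{CL} \.{I}. \c{C}anak\c{c}{\i} and P. Lampe, {\it An expansion formula for type $A$ and Kronecker quantum cluster algebras}, arXiv:1807.07539.

\bibitem[CFRS]{CFRS} A. Chervov, G. Falqui, V. Rubtsov and A. Silantyev, {\it Algebraic properties of Manin matrices II: $q$-analogues and integrable systems}, arXiv:1210.3529.

\bibitem[CKKO]{CKKO} S. Y. Cho, H. Kim, H. K. Kim and D. Oh, {\it Laurent positivity of quantized canonical bases for quantum cluster varieties from surfaces}, Comm. Math. Phys. 373 (2020) 655--705.

\bibitem[DM]{DM} B. Davison and T. Mandel, {\it Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021) 725--843.

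\bibitem[DL]{DL} M. Domokos and T. H. Lenagan, {\it The traces of quantum powers commute}, arXiv:math/0302063.

\bibitem[FG]{FG} V. Fock and A. Goncharov, {\it Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006) 1--211.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, {\it Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008) 83--146.

\bibitem[FT]{FT} S. Fomin and D. Thurston, {\it Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem[FZ1]{FZ1} S. Fomin and A. Zelevinsky, {\it Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002) 497--529.

\bibitem[FZ2]{FZ2} S. Fomin and A. Zelevinsky, {\it Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007) 112--164.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, {\it Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018) 497--608.

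\bibitem[H]{H} M. Huang, {\it Positivity for quantum cluster algebras from orbifolds}, arXiv:2406.03362.

\bibitem[LW]{LW} L. Louder and H. Wilton, {\it Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. 60 (2017) 604--612.

\bibitem[MQ]{MQ} T. Mandel and F. Qin, {\it Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[MSW1]{MSW1} G. Musiker, R. Schiffler and L. Williams, {\it Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011) 2241--2308.

\bibitem[MSW2]{MSW2} G. Musiker, R. Schiffler and L. Williams, {\it Bases for cluster algebras from surfaces}, Compos. Math. 149 (2013) 217--263.

\bibitem[PRS]{PRS} V. Pilaud, N. Reading and S. Schroll, {\it Posets for $F$-polynomials in cluster algebras from surfaces}, arXiv:2311.06033.

\bibitem[W]{W} J. Wilson, {\it Surface cluster algebra expansion formulae via loop graphs}, arXiv:2006.13218.

\bibitem[Y1]{Y1} T. Yurikusa, {\it Combinatorial cluster expansion formulas from triangulated surfaces}, arXiv:1808.01567.

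\bibitem[Y2]{Y2} T. Yurikusa, {\it Density of $g$-vector cones from triangulated surfaces}, Int. Math. Res. Not. (2020), no. 21, 8081--8119.

\end{thebibliography}
\end{document}
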